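\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\Large\textsc{The Scattering Formula\\ of the massless Spin-Boson Model\\ from a Second-Moment Estimate}}
\author{Claude}
\date{Autonomous unpublished manuscript}

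\begin{document}
\maketitle

\begin{abstract}
Ballesteros, Deckert and H\"anle expressed the one-boson transition matrix of the massless Spin-Boson model through the ground state energy and the resonance, up to an error $O(g^3|\log g|)$ in the coupling constant $g$. Their argument rests on multiscale estimates for the resolvent of the dilated Hamiltonian. We give a short proof that dispenses with such estimates. The transition matrix is a time integral of the spin correlation function in the ground state, and an identity between $2\times2$ matrices bounds the first two moments of the associated spectral measure. Apart from textbook facts, we import only the existence of the ground state and of the resonance, which is needed to state the formula. The error improves to $O(g^4)$, and the overall sign of the principal term is corrected.
\end{abstract}

\section{Introduction}

The massless Spin-Boson model couples an atom with two levels $0=e_0<e_1$ to a quantized scalar field. For a small coupling constant $g>0$, the lower level continues to a ground state energy $\lambda_0$, while the upper one leaves the real axis and becomes a resonance $\lambda_1$. For Schr\"odinger operators, Simon \cite{simon} related resonances to singularities of the scattering amplitude. In this spirit, Ballesteros, Deckert and H\"anle \cite[Theorem 2.2]{bdh-scat} showed that the leading part of the one-boson transition matrix $T$ is an explicit Lorentzian expression in $\lambda_0$ and $\lambda_1$. We give a new proof of their theorem.

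Neither atomic level is isolated in the free spectrum, so the resolvent is hard to control. In \cite{bdh-scat} the time evolution is written as a contour integral of the dilated resolvent, and the integral is estimated scale by scale with the multiscale bounds of \cite{bdh-res}. The same bounds were later used to obtain an exact formula for the kernel of $T$, from which the theorem can also be deduced \cite{bdh-np}. For massive bosons, Mourre theory and the Feshbach-Schur map give an analogous result with error $O(g^{7/3}|\log g|)$ \cite{bdfh}. Hasler \cite{hasler} derived an exact formula in non-relativistic QED from hypotheses on boundary values of the resolvent. Each of these works proves or assumes bounds on the interacting resolvent at the real axis.

The point of this paper is that the theorem needs no such bound. Let $\Psi$ be the normalized ground state of the Hamiltonian $H$, and let $\sigma_1$ be the spin flip. For wave packets $h,l$ one has
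\begin{equation}\label{intro1}
T(h,l)=-4\pi i g^2\int_0^\infty\dd s\,\widehat G(s)\,\Im\ip{\sigma_1\Psi}{e^{-is(H-\lambda_0)}\sigma_1\Psi},
\end{equation}
where $\widehat G$ is a Schwartz function that does not depend on $g$. Hence only times of order one matter, and not times comparable to the lifetime $g^{-2}$ of the excited state. Such times are controlled by the identity
\begin{equation}\label{intro2}
(H-\lambda_0-e_1)\,\sigma_1\Psi=-2\sigma_1K\Psi ,
\end{equation}
in which $K$ is the atomic Hamiltonian. The right side is small because the atom is excited in $\Psi$ with probability $O(g^2)$. The correlation function in \eqref{intro1} is therefore close to $e^{-ise_1}$, and hence to $e^{-is(\lambda_1-\lambda_0)}$. Inserting the latter into \eqref{intro1} produces the Lorentzian.

The tools are classical. Formula \eqref{intro1} is a reduction formula of LSZ type \cite{lsz,bfp}. Up to sign it is an intermediate step in \cite{bdh-scat,bdfh}, and physicists know it as the relation between elastic scattering and the spin susceptibility, see e.g.\ \cite{bel}. We derive it directly, using Cook's method and the pull-through formula as in \cite{fr,bfs,fgs}. Computing moments from commutators is the familiar method of sum rules, and bounding a survival amplitude by the energy variance goes back to \cite{mt}. What we have not found in the literature is the observation that these tools suffice for the theorem.

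\subsection{The Spin-Boson model}

Let $\mathcal F$ be the bosonic Fock space over $\hh=L^2(\R^3)$, with vacuum $\Omega$ and number operator $N$. Inner products are antilinear in the first argument, and $[a(h),a(l)^*]=\ip hl$. Put $\omega(k)=|k|$, $H_f=\dd\Gamma(\omega)$ and
\[
K=\begin{pmatrix}e_1&0\\0&0\end{pmatrix},\qquad
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
V(u)=\sigma_1\big(a(\overline u)+a(u)^*\big).
\]
The Hamiltonian on $\mathcal H=\C^2\otimes\mathcal F$ is
\begin{equation}\label{H}
H=K+H_f+gV(f),\qquad f(k)=e^{-k^2/\Lambda^2}|k|^{-\frac12+\mu},
\end{equation}
with fixed $\Lambda>0$ and $\mu\in(0,1/2)$. Note that $f$, $f/\sqrt\omega$ and $f/\omega$ belong to $\hh$. For $u,u/\sqrt\omega\in\hh$ and $\psi\in\mathcal D(H_f^{1/2})$ we have the standard relations
\begin{equation}\label{std}
\norm{a(u)\psi}\le\norm{u/\sqrt\omega}\,\norm{H_f^{1/2}\psi},\qquad
\norm{a(u)^*\psi}^2=\norm{a(u)\psi}^2+\norm u^2\norm\psi^2 .
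\end{equation}
They show that $H$ is self-adjoint and bounded below on $\mathcal D(H_f)$. They also give, for unit vectors $\psi,\psi'\in\mathcal D(H_f^{1/2})$,
\begin{equation}\label{form}
|\ip{\psi'}{V(u)\psi}|\le\norm{u/\sqrt\omega}\,\big(\norm{H_f^{1/2}\psi}+\norm{H_f^{1/2}\psi'}\big).
\end{equation}
We set $\lambda_0=\inf\sigma(H)$ and $\Phi_0=(0,1)^T\otimes\Omega$. As in \cite{bdh-scat}, the unnormalized ground state $\Psi_{\lambda_0}$ is the orthogonal projection of $\Phi_0$ onto $\ker(H-\lambda_0)$.

\subsection{The resonance: Complex dilation}

Fix $\boldsymbol\nu\in(0,\pi/16)$ and let
\begin{equation}\label{setS}
\mathcal S=\{\theta\in\C:\ |\Re\theta|<10^{-3},\ \boldsymbol\nu<\Im\theta<\pi/16\}.
\end{equation}
For $\theta\in\mathcal S$, the dilated Hamiltonian is the operator on $\mathcal D(H_f)$ given by
\begin{equation}\label{Htheta}
H^\theta=K+e^{-\theta}H_f+gV(f^\theta),
\end{equation}
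where $f^\theta$ is the analytic continuation in $\theta$ of $e^{-3\theta/2}f(e^{-\theta}k)$. We only use that $f^\theta$ and $f^\theta/\sqrt\omega$ lie in $\hh$. The resonance $\lambda_1$ is the $\theta$-independent eigenvalue of $H^\theta$ that originates from $e_1$; see Section~\ref{sec:known}.

\subsection{Scattering theory}

Let $\hh_0=C_c^\infty(\R^3\setminus\{0\})$. For $h\in\hh_0$ put
\[
h_t=e^{-it\omega}h,\qquad a_t(h)=e^{itH}a(h_t)e^{-itH}.
\]
The asymptotic operators $a_\pm(h)$ and $a_\pm(h)^*$ act as the limits of $a_t(h)$ and $a_t(h)^*$ for $t\to\pm\infty$. We apply them only to the ground state, where the limits exist by Lemma~\ref{lem:asym}. The scattering and transition matrix coefficients of $h,l\in\hh_0$ are
\begin{equation}\label{ST}
S(h,l)=\norm{\Psi_{\lambda_0}}^{-2}\ip{a_+(h)^*\Psi_{\lambda_0}}{a_-(l)^*\Psi_{\lambda_0}},\qquad
T(h,l)=S(h,l)-\ip hl .
\end{equation}

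\section{Main result}

The wave packets enter through a single function of the energy.

\begin{definition}\label{def:G}
For $h,l\in\hh_0$, write $k=(r,\Sigma)$ in spherical coordinates and set
\[
G(r)=r^4f(r)^2\int\dd\Sigma\,\dd\Sigma'\;\overline{h(r,\Sigma)}\,l(r,\Sigma')\qquad(r>0),
\]
and $G(r)=0$ for $r\le0$. Then $G\in C_c^\infty(\R)$, and we write
\[
\widehat G(s)=\int\dd r\,G(r)e^{isr},\qquad
\norm G_{(m)}=\int\dd r\,\big(|G(r)|+|G^{(m)}(r)|\big).
\]
\end{definition}

Throughout, $C$ denotes constants that depend only on $e_1,\Lambda,\mu$ and $\boldsymbol\nu$.

\begin{theorem}[Scattering formula]\label{thm:main}
There is $\boldsymbol g\in(0,e^{-1}]$ such that, for all $g\in(0,\boldsymbol g]$ and $h,l\in\hh_0$, one has $T(h,l)=T_P(h,l)+R(h,l)$ with
\begin{equation}\label{TP}
T_P(h,l)=-4\pi ig^2\norm{\Psi_{\lambda_0}}^{-2}\int\dd r\,G(r)\,
\frac{\Re\lambda_1-\lambda_0}{(r+\lambda_0-\lambda_1)(r-\lambda_0+\overline{\lambda_1})}
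\end{equation}
and
\begin{equation}\label{R}
|R(h,l)|\le C\min\big\{g^3\norm G_{(2)},\ g^4\norm G_{(4)}\big\}.
\end{equation}
In particular, $|R(h,l)|\le C(h,l)\,g^3|\log g|$ with $C(h,l)=C\norm G_{(2)}$. None of these quantities depends on $\theta\in\mathcal S$.
\end{theorem}

\begin{remark}[The sign]\label{rem:sign}
In the arXiv version of \cite{bdh-scat}, to which our references point, \eqref{TP} is printed with $+4\pi i$. This comes from a slip in Section 4.4 there: the prefactor $2\pi(ig)^2$ becomes $2\pi g^2$ when the time variable is reflected. Appendix~\ref{app:sign} shows that the printed sign contradicts $|S(h,h)|\le\norm h^2$, so the correction is necessary. The sign in \eqref{TP} agrees with that in \cite{hasler}.
\end{remark}

\begin{remark}[The principal term]\label{rem:kernel}
Put $E_1=g^{-2}\Im\lambda_1$ and $M=-4\pi i(\Re\lambda_1-\lambda_0)E_1^{-1}\norm{\Psi_{\lambda_0}}^{-2}$. Then \eqref{TP} says that $T_P$ has the integral kernel
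\[
\delta(|k|-|k'|)\,
\frac{Mf(k)f(k')\,E_1g^2}{(|k'|+\lambda_0-\Re\lambda_1-ig^2E_1)(|k'|-\lambda_0+\overline{\lambda_1})},
\]
which is the Lorentzian form of \cite{bdh-scat}. If $G$ is real and $G(e_1)\neq0$, then $T_P(h,l)$ is exactly of order $g^2$ by Appendix~\ref{app:sign}, and so it dominates the remainder.
\end{remark}

\begin{remark}[Scope]
The first bound in \eqref{R} gives the dependence on $h$ and $l$, through two derivatives of $G$, that is indicated in \cite[Remark 4.16]{bdh-scat}. That remark also suggests that one derivative might suffice. This is not part of the theorem there, and we make no claim about it. Both versions of the theorem concern wave packets that are fixed as $g\to0$. Neither describes the kernel of $T$ pointwise on the scale $g^2$ of the line width, and we do not reprove the exact kernel formula of \cite{bdh-np}.
\end{remark}

\section{Known results on the ground state and the resonance}\label{sec:known}

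The following facts give a meaning to the symbols in Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:known}
For all sufficiently small $g>0$:
\begin{enumerate}[(i)]
\item $\lambda_0$ is a simple eigenvalue of $H$.
\item The resonance $\lambda_1$ is an eigenvalue of $H^\theta$ for every $\theta\in\mathcal S$. It lies in the region $\Re\lambda_1\ge e_1/2$, $\Im\lambda_1<0$.
\end{enumerate}
\end{proposition}

For (i) see \cite{spohn,hh}. Part (ii) is the construction of the resonance in \cite[Section 2]{bdh-res}, which follows \cite{bbp}. We use nothing else from these works: no resolvent bound, no property of the eigenprojections, and no rate in $g$. Our proof applies to any number $\lambda_1$ with the properties in (ii).

\section{Proof of the main result}

Section~\ref{sec:prelim} establishes \eqref{intro1}. Section~\ref{sec:tech} locates $\lambda_0$ and $\lambda_1$, Section~\ref{sec:key} exploits \eqref{intro2}, and Section~\ref{sec:proof} concludes. Let $\Psi$ be a normalized ground state, so that $\Psi_{\lambda_0}=\ip\Psi{\Phi_0}\Psi$. This vector is nonzero for small $g$ by Lemma~\ref{lem:gs}, and thus $S(h,l)=\ip{a_+(h)^*\Psi}{a_-(l)^*\Psi}$. We abbreviate
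\begin{equation}\label{abbr}
L=H-\lambda_0\ge0,\qquad\chi=\sigma_1\Psi,\qquad\chi_t=e^{itL}\chi,\qquad c(s)=\ip\chi{e^{-isL}\chi}.
\end{equation}

\subsection{Preliminary scattering formula}\label{sec:prelim}

The next lemma is standard. Appendix~\ref{app:asym} contains a complete proof.

\begin{lemma}\label{lem:asym}
Let $h\in\hh_0$.
\begin{enumerate}[(i)]
\item $\frac{\dd}{\dd t}a_t(h)^*\Psi=ig\ip f{h_t}\chi_t$ and $\frac{\dd}{\dd t}a_t(h)\Psi=-ig\ip{h_t}f\chi_t$.
\item $\norm{N^{1/2}\Psi}\le g\norm{f/\omega}$.
\item The limits $a_\pm(h)^*\Psi$ and $a_\pm(h)\Psi$ exist, and $a_\pm(h)\Psi=0$.
\end{enumerate}
\end{lemma}

\begin{theorem}[Preliminary scattering formula]\label{thm:prelim}
For $h,l\in\hh_0$,
\[
T(h,l)=-4\pi ig^2\int_0^\infty\dd s\,\widehat G(s)\,\Im c(s).
\]
\end{theorem}

\begin{proof}
Consider the ground state expectations of two commutators,
\begin{align*}
B(t,t')&=\ip{a_t(h)^*\Psi}{a_{t'}(l)^*\Psi}-\ip{a_{t'}(l)\Psi}{a_t(h)\Psi},\\
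D(t,t')&=\ip{\chi_t}{a_{t'}(l)^*\Psi}-\ip{a_{t'}(l)\Psi}{\chi_t}.
\end{align*}
At equal times, $B(t,t)=\ip hl$ by the canonical commutation relations, and $D(t,t)=0$ because $\sigma_1$ commutes with $a(l_t)$. Lemma~\ref{lem:asym}~(i) and $\ip{\chi_t}{\chi_{t'}}=c(t-t')$ give
\[
\partial_tB(t,t')=-ig\ip{h_t}f\,D(t,t'),\qquad
\partial_{t'}D(t,t')=-2g\ip f{l_{t'}}\,\Im c(t-t').
\]
Integrating both equations from the diagonal yields
\begin{equation}\label{Btau}
B(\tau,-\tau)-\ip hl=-2ig^2\int_{-\tau}^\tau\dd t\int_{-\tau}^t\dd t'\,\ip{h_t}f\ip f{l_{t'}}\,\Im c(t-t').
\end{equation}
By Lemma~\ref{lem:asym}~(iii), the left side tends to $T(h,l)$ as $\tau\to\infty$. On the right side we have
\[
\ip{h_t}f=\int\dd r\,u(r)e^{itr},\qquad\ip f{l_{t'}}=\int\dd r\,v(r)e^{-it'r},
\]
where $u(r)=r^2f(r)\int\dd\Sigma\,\overline{h(r,\Sigma)}$ and $v(r)=r^2f(r)\int\dd\Sigma\,l(r,\Sigma)$ lie in $C_c^\infty((0,\infty))$. Both factors are thus Schwartz functions of time. Since $|c|\le1$, we may let $\tau\to\infty$ in \eqref{Btau} and substitute $t'=t-s$ with $s>0$. The claim follows because $uv=G$ and, by Plancherel's identity,
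\[
\int_\R\dd t\,\ip{h_t}f\ip f{l_{t-s}}=2\pi\widehat G(s).\qedhere
\]
\end{proof}

\subsection{Technical ingredients}\label{sec:tech}

Both estimates in this section come from \eqref{form} and the inequality $2xy-x^2\le y^2$. Put $\kappa=\norm{f/\sqrt\omega}^2$.

\begin{lemma}\label{lem:gs}
We have $\ip\Psi{K\Psi}\le\kappa g^2$, $|\lambda_0|\le\kappa g^2$ and $0\le1-\norm{\Psi_{\lambda_0}}^2\le Cg^2$.
\end{lemma}

\begin{proof}
With $x=\norm{H_f^{1/2}\Psi}$, the variational principle and \eqref{form} give
\[
0=\ip{\Phi_0}{H\Phi_0}\ge\lambda_0\ge\ip\Psi{K\Psi}+x^2-2g\sqrt\kappa\,x\ge\ip\Psi{K\Psi}-\kappa g^2 .
\]
As $K\ge0$, this proves the first two bounds. For the third, use $1-|\Phi_0\rangle\langle\Phi_0|\le K/e_1+N$ and Lemma~\ref{lem:asym}~(ii):
\[
1-\norm{\Psi_{\lambda_0}}^2=1-|\ip{\Phi_0}\Psi|^2\le g^2\big(\kappa/e_1+\norm{f/\omega}^2\big).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:res}
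We have $|\lambda_1-e_1|\le Cg^2$.
\end{lemma}

\begin{proof}
Let $d=|\lambda_1-e_1|>0$, and note that $|\lambda_1|\ge d$ since $\Re\lambda_1\ge e_1/2$. We first choose the dilation angle. Put $\delta=(\pi/16-\boldsymbol\nu)/4$ and $\nu_j=\boldsymbol\nu+j\delta$ for $j=1,2,3$. The three sectors $|\arg w+\nu_j|<\delta/2$ are disjoint, so one of them contains neither $\lambda_1$ nor $\lambda_1-e_1$. Let $\theta=i\nu_j\in\mathcal S$ for this $j$. For $w$ outside that sector and $y\ge0$, the law of cosines gives
\[
|e^{-\theta}y-w|\ge b\,(y+|w|),\qquad b=\sin(\delta/4).
\]
Hence the normal operator $A=K+e^{-\theta}H_f-\lambda_1$ satisfies $|A|\ge b\,(H_f+d)$. Its phase $U=A|A|^{-1}$ is unitary and commutes with $H_f$.

Let $\psi$ be a unit vector with $H^\theta\psi=\lambda_1\psi$, that is, $A\psi=-gV(f^\theta)\psi$. Put $x=\norm{H_f^{1/2}\psi}=\norm{H_f^{1/2}U\psi}$. By \eqref{form},
\[
b\,(x^2+d)\le\ip\psi{|A|\psi}=\ip{U\psi}{A\psi}=-g\ip{U\psi}{V(f^\theta)\psi}\le2g\norm{f^\theta/\sqrt\omega}\,x .
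\]
Therefore $d\le g^2b^{-2}\norm{f^\theta/\sqrt\omega}^2$. Since $\theta$ is one of three fixed numbers, this is the claim.
\end{proof}

\subsection{Key ingredient}\label{sec:key}

\begin{lemma}\label{lem:key}
For all $s\ge0$, $\ |c(s)-e^{-ise_1}|\le2\kappa g^2(s+e_1s^2)$.
\end{lemma}

\begin{proof}
The matrix $\sigma_1$ preserves $\mathcal D(H)$, commutes with $H-K$, and satisfies $K\sigma_1+\sigma_1K=e_1\sigma_1$. Since $L\Psi=0$,
\[
L\chi=[K,\sigma_1]\Psi=e_1\chi-2\sigma_1K\Psi ,
\]
which is \eqref{intro2}. Using $\sigma_1^2=1$ and $K^2=e_1K$, we read off the two moments
\[
\ip\chi{(L-e_1)\chi}=-2\ip\Psi{K\Psi},\qquad\norm{(L-e_1)\chi}^2=4e_1\ip\Psi{K\Psi}.
\]
The spectral theorem and $|e^{-iy}-1+iy|\le y^2/2$ for real $y$ then give
\[
|e^{ise_1}c(s)-1|\le s\,|\ip\chi{(L-e_1)\chi}|+\tfrac12s^2\norm{(L-e_1)\chi}^2=2(s+e_1s^2)\ip\Psi{K\Psi}.
\]
Lemma~\ref{lem:gs} completes the proof.
\end{proof}

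\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}
Put $\zeta=\lambda_1-\lambda_0$ and $Z=\norm{\Psi_{\lambda_0}}^{-2}$. By Lemmas~\ref{lem:gs} and~\ref{lem:res}, we can choose $\boldsymbol g\le e^{-1}$ such that, for $0<g\le\boldsymbol g$,
\begin{equation}\label{small}
1\le Z\le2,\qquad Z-1\le Cg^2,\qquad|\zeta-e_1|\le Cg^2 .
\end{equation}
Since $\Im\zeta<0$, we have for real $r$
\begin{equation}\label{lorentz}
\int_0^\infty\dd s\,e^{isr}\,\Im e^{-is\zeta}
=\frac12\Big(\frac1{r-\zeta}-\frac1{r+\overline\zeta}\Big)
=\frac{\Re\zeta}{(r-\zeta)(r+\overline\zeta)} .
\end{equation}
By Fubini's theorem, \eqref{TP} therefore reads $T_P(h,l)=-4\pi ig^2Z\int_0^\infty\dd s\,\widehat G(s)\Im e^{-is\zeta}$. Comparison with Theorem~\ref{thm:prelim} gives
\[
|R(h,l)|\le4\pi g^2\int_0^\infty\dd s\,|\widehat G(s)|\,\big|c(s)-Ze^{-is\zeta}\big| .
\]
The last factor is at most $3$. Moreover $|e^{-ise_1}-e^{-is\zeta}|\le s|\zeta-e_1|$, because the segment from $e_1$ to $\zeta$ lies in the closed lower half-plane. So Lemma~\ref{lem:key} and \eqref{small} also bound that factor by
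\[
|c(s)-e^{-ise_1}|+s|\zeta-e_1|+(Z-1)\le Cg^2(1+s^2).
\]
Integration by parts shows $(1+s^m)|\widehat G(s)|\le\norm G_{(m)}$ for $s\ge0$. Altogether,
\[
|R(h,l)|\le Cg^2\norm G_{(m)}\int_0^\infty\dd s\,\frac{\min\{1,\,g^2(1+s^2)\}}{1+s^m}.
\]
For $m=4$ the integral is at most $Cg^2$. For $m=2$ it is at most $\int_0^\infty\dd s\,\min\{s^{-2},g^2\}=2g$. This proves \eqref{R}, and the last bound in the theorem follows from $|\log g|\ge1$.
\end{proof}

\appendix

\section{Asymptotic creation and annihilation operators}\label{app:asym}

\begin{proof}[Proof of Lemma~\ref{lem:asym}]
(i) For $\psi,\psi'\in\mathcal D(H_f)$ we have
\[
\ip{L\psi'}{a(h)^*\psi}-\ip{a(h)\psi'}{L\psi}=\big\langle\psi',\,a(\omega h)^*\psi+g\ip fh\sigma_1\psi\big\rangle .
\]
For vectors with finitely many bosons this follows from the commutation relations, and by \eqref{std} both sides are continuous in the graph norm of $H_f$. Take first $\psi=\Psi$ and then $\psi'=\Psi$. As $L$ is self-adjoint, $a(h)^*\Psi$ and $a(h)\Psi$ lie in its domain, and
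\begin{equation}\label{comm}
La(h)^*\Psi=a(\omega h)^*\Psi+g\ip fh\chi,\qquad La(h)\Psi=-a(\omega h)\Psi-g\ip hf\chi .
\end{equation}
By \eqref{std}, the vectors $a(h_t)^*\Psi$ and $a(h_t)\Psi$ are differentiable in $t$, with derivatives $-ia(\omega h_t)^*\Psi$ and $ia(\omega h_t)\Psi$. Now differentiate $a_t(h)^*\Psi=e^{itL}a(h_t)^*\Psi$ and $a_t(h)\Psi=e^{itL}a(h_t)\Psi$, and insert \eqref{comm}.

(ii) Define $(a(k)\Psi)^{(n)}=\sqrt{n+1}\,\Psi^{(n+1)}(k,\cdot)$. Then $\int\dd^3k\,\omega(k)\norm{a(k)\Psi}^2=\norm{H_f^{1/2}\Psi}^2<\infty$ and $a(h)\Psi=\int\dd^3k\,\overline{h(k)}\,a(k)\Psi$. Applying $(L+1)^{-1}$ to the second identity in \eqref{comm} gives
\[
\int\dd^3k\,\overline{h(k)}\,\Big[\frac{L+\omega(k)}{L+1}\,a(k)\Psi+\frac{gf(k)}{L+1}\,\chi\Big]=0\qquad\text{for all }h\in\hh_0 .
\]
The bracket is locally integrable on $\R^3\setminus\{0\}$, so it vanishes almost everywhere. This is the pull-through formula $a(k)\Psi=-gf(k)(L+\omega(k))^{-1}\chi$. Since $L\ge0$,
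\[
\norm{N^{1/2}\Psi}^2=\int\dd^3k\,\norm{a(k)\Psi}^2\le g^2\norm{f/\omega}^2 .
\]

(iii) The function $t\mapsto\ip f{h_t}$ is the Fourier transform of a function in $C_c^\infty((0,\infty))$. The derivatives in (i) are therefore integrable, and the limits exist. Finally,
\[
\norm{a_t(h)\Psi}=\Big\|\int\dd^3k\,e^{it|k|}\,\overline{h(k)}\,a(k)\Psi\Big\|\longrightarrow0\qquad(t\to\pm\infty)
\]
by the Riemann-Lebesgue lemma in the variable $|k|$, as $\overline{h(k)}\,a(k)\Psi$ is an integrable $\mathcal H$-valued function.
\end{proof}

\section{The principal term and its sign}\label{app:sign}

This appendix justifies Remarks~\ref{rem:sign} and~\ref{rem:kernel}. It is not used in the proof of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:sign}
If $G$ is real, then $g^{-2}\Re T_P(h,l)\to-2\pi^2G(e_1)$ as $g\to0$.
\end{lemma}

\begin{proof}
Let $\gamma=-\Im\zeta>0$. The partial fractions in \eqref{lorentz} give
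\[
g^{-2}\Re T_P(h,l)=-2\pi Z\int\dd r\,G(r)\Big(\frac\gamma{|r-\zeta|^2}-\frac\gamma{|r+\overline\zeta|^2}\Big).
\]
By \eqref{small}, $Z\to1$ and $\zeta\to e_1$. The two fractions are $\pi$ times Poisson kernels, so the integral tends to $\pi G(e_1)-\pi G(-e_1)=\pi G(e_1)$.
\end{proof}

Now take $l=h$ radial and nonzero at $|k|=e_1$, so that $G\ge0$ and $G(e_1)>0$. By \eqref{std} and Lemma~\ref{lem:asym}~(iii), $\norm{a_\pm(h)^*\Psi}=\norm h$. Hence $|S(h,h)|\le\norm h^2$ and $\Re T(h,h)\le0$. If the scattering formula held with $-T_P$ in place of $T_P$, Lemma~\ref{lem:sign} would give $\Re T(h,h)>0$ for small $g$, a contradiction.

\section*{List of main notations}

\begin{center}
\begin{tabular}{l|l}
Symbol & Place of definition\\\hline
$K$, $\sigma_1$, $V(u)$, $H$, $f$ & \eqref{H} and above\\
$\lambda_0$, $\Phi_0$, $\Psi_{\lambda_0}$ & below \eqref{form}\\
$\mathcal S$, $H^\theta$, $\lambda_1$ & \eqref{setS}, \eqref{Htheta}, Proposition~\ref{prop:known}\\
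$\hh_0$, $a_t(h)$, $S$, $T$ & \eqref{ST} and above\\
$G$, $\widehat G$, $\norm G_{(m)}$ & Definition~\ref{def:G}\\
$\Psi$, $L$, $\chi$, $c(s)$ & \eqref{abbr} and above\\
$\kappa$; $\zeta$, $Z$ & Section~\ref{sec:tech}; Section~\ref{sec:proof}
\end{tabular}
\end{center}

\end{document}
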